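\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand\C{{\mathbb{C}}}
\newcommand\F{{\mathbb{F}}}
\DeclareMathOperator{\irr}{Irr}

\title{Fast generalized DFTs for all finite groups, from one subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Umans' theorem that the generalized Discrete Fourier Transform (DFT) of every finite group $G$ can be computed with $O(|G|^{\omega/2+\epsilon})$ arithmetic operations, where $\omega$ is the matrix multiplication exponent and $\epsilon>0$ is arbitrary. A single recursive step handles all nonabelian groups. Apart from textbook representation theory, the proof needs only the abelian FFT and Lev's theorem on large subgroups.
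\end{abstract}

\section{Introduction}

Let $G$ be a finite group, and let $\irr(G)$ contain one matrix representation from each equivalence class of complex irreducible representations of $G$. The \emph{generalized DFT} of $G$, or \emph{$G$-DFT}, is the linear map
\[
\alpha=\sum_{g\in G}\alpha_g\, g\in\C[G]
\quad\longmapsto\quad
\Bigl(\,\sum_{g\in G}\alpha_g\,\rho(g)\Bigr)_{\rho\in\irr(G)} .
\]
It depends on the bases in which the representations are written, and we allow any choice. Its cost is measured by the size of a non-uniform arithmetic circuit, so anything that does not depend on $\alpha$ may be precomputed. Evaluating the definition directly takes $O(|G|^2)$ operations.

Umans \cite{Uma19} proved that $O(|G|^{\omega/2+\epsilon})$ operations suffice for every $G$, which is nearly linear if $\omega=2$. His algorithm chooses among three reductions: one for a subgroup of small index, one for a normal subgroup of prime index, and a ``triple subgroup reduction''. The last uses Clifford theory, inverse DFTs, a scheme for packing rectangular blocks into square ones, and a covering of $G$ by random translates. The subgroups it needs are found by going through the families of finite simple groups.

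In this paper we replace all of this by one reduction and one count. Let a subgroup $H$ act on $\C[G]$ from both sides. The DFT turns $\C[G]$ into a list of square matrices on which $H$ acts by left and right multiplication. Splitting $G$ into double cosets of $H$ and applying smaller DFTs produces a second list of the same kind. By Schur's lemma, the passage from the second list to the first is block diagonal in suitable bases, and its blocks are repetitions of a few matrices. If $H$ is a largest proper subgroup containing the center, these matrices have at most $2|G|$ entries in total. Fast matrix multiplication does the rest.

The proof still depends on the Classification Theorem, but only through Lev's theorem of 1992, which says that every nontrivial group not of prime order has a proper subgroup of order at least $|G|^{1/2}$. This is the same group-theoretic input that underlies the classical exponent $1+\omega/4$.

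\subsection{Past and related work}

Recursion through a subgroup goes back to Beth \cite{Bet84} and Clausen \cite{Cla89}; see \cite[Chapter 13]{BCS97} for an account. Combined with Lev's theorem \cite{Lev92}, it gives exponent $1+\omega/4$ for all groups. Hsu and Umans \cite{HU18} improved this exponent, and reached $\omega/2$ for groups of Lie type, by working with two subgroups at once. Umans \cite{Uma19} then settled the general case. Bounds that do not involve $\omega$ are known for special families, such as supersolvable groups \cite{Bau91}, and a recent preprint \cite{QL26} announces quasi-linear bounds for solvable groups and $\mathrm{SL}_2(\F_q)$.

Several of our ingredients come from earlier work. Maslen and Rockmore \cite{MR00} organized DFT computations by double cosets. Hsu and Umans \cite{HU18} grouped the blocks of the output by pairs of irreducible representations of subgroups and processed each group with a matrix product, as we do in Lemma~\ref{lem:iso}. Transforms over an intersection of two subgroups are central to \cite{Uma19}, where the intersection has to be normal. Closest in outline is the quantum ``Mackey algorithm'' of Bruinsma, Posta, Stokvis, Grinko and Ozols \cite{BPSGO26}. It splits over the double cosets $HgH$, calls smaller transforms attached to the groups $H\cap gHg^{-1}$, and ends with blocks acting on multiplicity spaces; they apply it to $\mathrm{GL}_2(\F_q)$. Our Lemma~\ref{lem:coset} is a matrix form of Mackey's decomposition, and the comparison of centralizers with a largest subgroup in Lemma~\ref{lem:count} is in the spirit of Brauer and Fowler \cite{BF55}.

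To our knowledge, two points are new. The first is that the remaining work for an arbitrary subgroup $H$ reduces to square matrix products whose cost is controlled by a single parameter (Theorem~\ref{thm:reduction}). The second is that this parameter can be made at most $2|G|$ in every nonabelian group (Lemma~\ref{lem:count}).

\section{Preliminaries}

We count additions, subtractions and multiplications. Constants are free, as is copying or rearranging values. Throughout, $\gamma>1$ and $b$ are fixed numbers such that
\begin{equation}\label{eq:mm}
\text{for all $n\ge 1$, two $n\times n$ matrices can be multiplied in at most $b\,n^{2\gamma}$ operations.}
\end{equation}
Since $\omega\ge2$, we may take $\gamma=\omega/2+\epsilon$ for any $\epsilon>0$, with $b$ depending only on $\epsilon$. Costs are added up using the inequality
\begin{equation}\label{eq:sum}
\sum_i s_i^{\gamma}\le\Bigl(\sum_i s_i\Bigr)^{\gamma}\qquad(s_i\ge0).
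\end{equation}
We work over $\C$, and discuss other fields at the end of Section~\ref{sec:together}.

\subsection{Basic representation theory}

The facts in this subsection can be found in \cite{Ser77}. Write $d_\rho$ for the dimension of a representation $\rho$. The $G$-DFT is an isomorphism of algebras from $\C[G]$ onto $\bigoplus_{\rho\in\irr(G)}\C^{d_\rho\times d_\rho}$.

An \emph{$H$-bimodule} is a finite-dimensional vector space with commuting linear actions of $H$ on the left and on the right. Equivalently, it is a representation of $H\times H$, with $(h,k)$ acting by $v\mapsto hvk^{-1}$. For $\sigma,\tau\in\irr(H)$, let $E_{\sigma\tau}$ be the space of $d_\sigma\times d_\tau$ matrices with the actions
\[
h\cdot B\cdot k=\sigma(h)\,B\,\tau(k).
\]
This is the outer tensor product of $\sigma$ with the dual of $\tau$. Hence the $E_{\sigma\tau}$ are irreducible and pairwise inequivalent, and every $H$-bimodule $V$ is isomorphic to $\bigoplus_{\sigma,\tau}E_{\sigma\tau}^{\oplus m_{\sigma\tau}}$ for unique multiplicities $m_{\sigma\tau}$. We define
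\[
\mu_H(V)=\sum_{\sigma,\tau}m_{\sigma\tau}^2 .
\]
If $\chi$ is the character of $H\times H$ on $V$, then the orthogonality relations give
\begin{equation}\label{eq:mu}
\mu_H(V)=\frac1{|H|^2}\sum_{h,k\in H}|\chi(h,k)|^2 .
\end{equation}

\subsection{Abelian groups and large subgroups}

We quote two further results. The first is the fast Fourier transform for abelian groups.

\begin{theorem}[Baum, Clausen, Tietz \cite{BCT91}]\label{thm:abelian}
The DFT of a finite abelian group $G$ can be computed with at most $8|G|\log_2|G|$ operations.
\end{theorem}

\begin{theorem}[Lev \cite{Lev92}]\label{thm:lev}
A nontrivial finite group $G$ whose order is not prime has a proper subgroup of order at least $|G|^{1/2}$.
\end{theorem}

\section{General strategy: reduction to double cosets}

We first give a reduction that is valid for every subgroup $H$ of $G$, with a cost that depends on $\mu_H(\C[G])$. We then choose $H$ to make this quantity small, and solve the recurrence.

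\subsection{Isomorphisms of square bimodules}

\begin{definition}
A \emph{square $H$-bimodule} is a space $V=\bigoplus_i\C^{n_i\times n_i}$ with the actions
\[
h\cdot(X_i)_i\cdot k=\bigl(\pi_i(h)\,X_i\,\pi'_i(k)\bigr)_i ,
\]
where $\pi_i$ and $\pi_i'$ are $n_i$-dimensional matrix representations of $H$, not necessarily irreducible. Circuits read and write elements of $V$ as lists of matrix entries.
\end{definition}

The next lemma applies to every isomorphism between two such spaces, so we will never need a formula for the one that we use.

\begin{lemma}\label{lem:iso}
Let $V$ and $W$ be square $H$-bimodules of dimension $n$. Any bimodule isomorphism $\Phi:V\to W$ can be computed with at most
\[
4b\,n^\gamma+b\,\bigl(n+\mu_H(V)\bigr)^\gamma
\]
operations.
\end{lemma}

\begin{proof}
Write $V$ as in the definition. Choose invertible matrices $S_i,T_i$ for which $S_i\pi_iS_i^{-1}$ and $T_i\pi_i'T_i^{-1}$ are block diagonal, with diagonal blocks in $\irr(H)$. Cut $S_iX_iT_i^{-1}$ into rectangular blocks, dividing its rows according to the first decomposition and its columns according to the second. When $X_i$ is replaced by $\pi_i(h)X_i\pi_i'(k)$, a block $B$ whose rows belong to $\sigma$ and whose columns belong to $\tau$ is replaced by $\sigma(h)B\tau(k)$. So $(X_i)_i\mapsto(S_iX_iT_i^{-1})_i$ defines a bimodule isomorphism
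\[
\Psi_V:V\to E=\bigoplus_{\sigma,\tau}E_{\sigma\tau}^{\oplus m_{\sigma\tau}} .
\]
By \eqref{eq:mm} and \eqref{eq:sum}, this map and its inverse each cost at most $2b\sum_i(n_i^2)^\gamma\le 2b\,n^\gamma$ operations. Since $W$ has the same multiplicities as $V$, the same construction gives $\Psi_W:W\to E$, with the same bound on the cost. Thus
\[
\Phi=\Psi_W^{-1}\circ\Theta\circ\Psi_V
\]
for an automorphism $\Theta$ of the bimodule $E$, and it remains to compute $\Theta$.

Fix $\sigma,\tau$ with $m=m_{\sigma\tau}>0$, and put $e=d_\sigma d_\tau$. Store an element of $E_{\sigma\tau}^{\oplus m}$ as an $m\times e$ matrix, with one row for each copy of $E_{\sigma\tau}$. By Schur's lemma, $\Theta$ preserves $E_{\sigma\tau}^{\oplus m}$ and acts on it as left multiplication by a fixed $m\times m$ matrix. After padding with zero columns, this takes $\lceil e/m\rceil$ products of $m\times m$ matrices, at a cost of at most
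\[
b\,(1+e/m)\,m^{2\gamma}=b\,(m^2+me)\,(m^2)^{\gamma-1}\le b\,(m^2+me)^\gamma .
\]
As $\sigma,\tau$ vary, the numbers $m^2$ sum to $\mu_H(V)$ and the numbers $me$ sum to $n$. By \eqref{eq:sum}, $\Theta$ costs at most $b\,(\mu_H(V)+n)^\gamma$ operations.
\end{proof}

\subsection{The double coset reduction}

Let $H$ be a subgroup of $G$. For each double coset $D$ of $H$ in $G$, fix $g$ with $D=HgH$, and put $L_D=H\cap gHg^{-1}$. The span $\C[D]$ of $D$ in $\C[G]$ is an $H$-bimodule, and smaller DFTs make it square.

\begin{lemma}\label{lem:coset}
There is an isomorphism from $\C[D]$ to a square $H$-bimodule that can be computed by $|D|/|L_D|$ many $L_D$-DFTs and no other operations.
\end{lemma}

\begin{proof}
Write $L=L_D$ and $r=[H:L]$. We have $HL=H$ and $LgH=gH$, so there are partitions into cosets
\[
H=x_1L\sqcup\dots\sqcup x_rL,\qquad gH=Ly_1\sqcup\dots\sqcup Ly_r .
\]
Every element of $D=H\cdot gH$ has the form $x_i\ell y_j$ with $\ell\in L$. This expression is unique, because $|D|=|H\cdot gHg^{-1}|=|H|^2/|L|=r^2|L|$. Let $\mathbf x$ be the row vector of the $x_i$ and $\mathbf y$ the column vector of the $y_j$. Then each $\alpha\in\C[D]$ can be written uniquely as
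\[
\alpha=\mathbf x\,A\,\mathbf y,\qquad A\in\C[L]^{r\times r},
\]
and forming $A$ only rearranges the coefficients of $\alpha$.

For $h,k\in H$ we have $hx_i\in H$ and $y_jk\in gH$. By the two partitions, there are unique matrices $P(h),Q(k)\in\C[L]^{r\times r}$ with
\[
h\,\mathbf x=\mathbf x\,P(h),\qquad \mathbf y\,k=Q(k)\,\mathbf y .
\]
Uniqueness shows that $P$ and $Q$ preserve products and the identity. Moreover, $h\alpha k=\mathbf x\,P(h)AQ(k)\,\mathbf y$.

Now apply an $L$-DFT to each of the $r^2=|D|/|L|$ entries of $A$. For every $\lambda\in\irr(L)$ this yields the $rd_\lambda\times rd_\lambda$ matrix $\lambda(A)$ whose $(i,j)$ block is $\lambda(A_{ij})$. The map $\alpha\mapsto(\lambda(A))_\lambda$ is a linear bijection onto $\bigoplus_\lambda\C^{rd_\lambda\times rd_\lambda}$, since the $L$-DFT is a bijection. Applying $\lambda$ entrywise respects matrix products. Therefore $\lambda\circ P$ and $\lambda\circ Q$ are representations of $H$, and $h\alpha k$ is sent to
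\[
\bigl(\lambda(P(h))\;\lambda(A)\;\lambda(Q(k))\bigr)_\lambda .
\]
So the map is an isomorphism onto a square $H$-bimodule.
\end{proof}

\begin{theorem}[double coset reduction]\label{thm:reduction}
Let $H$ be a subgroup of a finite group $G$. The $G$-DFT, in any bases, can be computed using $|D|/|L_D|$ many $L_D$-DFTs for each double coset $D$ of $H$, together with at most
\[
4b\,|G|^\gamma+b\,\bigl(|G|+\mu_H(\C[G])\bigr)^\gamma
\]
further operations.
\end{theorem}

\begin{proof}
As an $H$-bimodule, $\C[G]=\bigoplus_D\C[D]$. By Lemma~\ref{lem:coset}, the stated $L_D$-DFTs compute an isomorphism $\Lambda$ from $\C[G]$ to a square $H$-bimodule $V$. The $G$-DFT $F$ is also an isomorphism from $\C[G]$ to a square $H$-bimodule, because $\rho(h\alpha k)=\rho(h)\rho(\alpha)\rho(k)$ for all $\rho\in\irr(G)$. Compute $\Lambda(\alpha)$, and then apply $\Phi=F\circ\Lambda^{-1}$ using Lemma~\ref{lem:iso}.
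\end{proof}

\subsection{Subgroup structure in finite groups}

\begin{lemma}\label{lem:count}
Let $G$ be a nonabelian finite group with center $Z$. Among the proper subgroups of $G$ that contain $Z$, let $H$ be one of largest order. Then $\mu_H(\C[G])\le2|G|$.
\end{lemma}

\begin{proof}
Since $G$ is nonabelian, $G/Z$ is not cyclic. By Theorem~\ref{thm:lev} it has a proper subgroup of order at least $|G/Z|^{1/2}$. The preimage of this subgroup in $G$ is no larger than $H$, so
\[
|Z|\,|G|\le|H|^2 .
\]
For $h\notin Z$, the centralizer $C_G(h)$ is a proper subgroup containing $Z$, so $|C_G(h)|\le|H|$. Together these bounds give
\[
\sum_{h\in H}|C_G(h)|\le|Z|\,|G|+|H|^2\le2|H|^2 .
\]

The group $H\times H$ permutes the basis $G$ of $\C[G]$, so its character counts fixed points:
\[
\chi(h,k)=\#\{x\in G: hxk^{-1}=x\}=\#\{x\in G:x^{-1}hx=k\}.
\]
Fix $h$. Each set on the right is empty or a coset of $C_G(h)$, and the sets for different $k$ are disjoint. Hence $\chi(h,k)\le|C_G(h)|$ and $\sum_{k\in H}\chi(h,k)\le|G|$. By \eqref{eq:mu},
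\[
\mu_H(\C[G])=\frac1{|H|^2}\sum_{h,k\in H}\chi(h,k)^2
\le\frac{|G|}{|H|^2}\sum_{h\in H}|C_G(h)|\le2|G|. \qedhere
\]
\end{proof}

\subsection{Putting it together}\label{sec:together}

\begin{theorem}[main]\label{thm:main}
For every $\epsilon>0$ there is a constant $c_\epsilon$ such that the generalized DFT of every finite group $G$, in any bases, can be computed with at most $c_\epsilon|G|^{\omega/2+\epsilon}$ operations.
\end{theorem}

\begin{proof}
Take $\gamma=\omega/2+\epsilon>1$ and $b$ as in \eqref{eq:mm}. Choose $c$ so large that
\[
8n\log_2n\le c\,n^\gamma\ \text{ for all $n\ge1$}
\qquad\text{and}\qquad
(4+3^\gamma)\,b\le(1-2^{1-\gamma})\,c .
\]
We show by induction on $|G|$ that $c\,|G|^\gamma$ operations suffice. For abelian $G$ this is Theorem~\ref{thm:abelian}. Otherwise, apply Theorem~\ref{thm:reduction} with the subgroup $H$ of Lemma~\ref{lem:count}. We have $|L_D|\le|H|\le|G|/2$ for every $D$, and $\sum_D|D|=|G|$. By induction, the total cost is at most
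\[
\sum_D\frac{|D|}{|L_D|}\,c\,|L_D|^\gamma+(4+3^\gamma)\,b\,|G|^\gamma
\;\le\;2^{1-\gamma}c\,|G|^\gamma+(4+3^\gamma)\,b\,|G|^\gamma
\;\le\;c\,|G|^\gamma. \qedhere
\]
\end{proof}

The recursion loses nothing in the exponent: any $O(n^\beta)$ algorithm for matrix multiplication with $\beta>2$ gives an $O(|G|^{\beta/2})$ algorithm for the DFT.

\paragraph{Other fields.}
Let $\F$ be a field whose characteristic does not divide $|G|$ and which contains a root of unity of order equal to the exponent of $G$. Then $\F$ is a splitting field for every subgroup of $G$, and Theorem~\ref{thm:main} holds over $\F$, with $\omega$ taken over $\F$. Only two steps need comment.

First, $\mu_H(\F[G])$ is the dimension of the algebra of bimodule endomorphisms of $\F[G]$, which is the number of orbits of $H\times H$ on $G\times G$. By the orbit-counting lemma it is still given by \eqref{eq:mu}, with $\chi$ read as the integer number of fixed points.

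Second, the identity $ij=\binom{i+j}2-\binom i2-\binom j2$ reduces a cyclic DFT of length $n$ to diagonal scalings and one product of polynomials of degree $O(n)$; this is a variant of Bluestein's method \cite{Blu70}. Such a product costs $O(n\log^2n)$ operations over any field \cite{CK91}. Transforming along one cyclic direct factor at a time therefore gives $O(|G|\log^2|G|)$ operations for abelian $G$, which can replace Theorem~\ref{thm:abelian}.

\section{Open problems}

Umans \cite{Uma19} asked whether the Classification Theorem can be avoided in his structural result. Here the Classification is used only for the inequality $|Z||G|\le|H|^2$ in Lemma~\ref{lem:count}. A version of Theorem~\ref{thm:lev} with $|G|^{1/2-o(1)}$ in place of $|G|^{1/2}$ would give $\mu_H(\C[G])\le|G|^{1+o(1)}$, which is still enough for Theorem~\ref{thm:main}. Does that version have a proof without the Classification? The argument above also leaves open his other question, whether exponent one can be reached for all groups without assuming $\omega=2$.

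\end{document}
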